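\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\LSQ}{\mathsf{LSQ}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that the valley Delta implies the valley square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
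Iraci and Vanden Wyngaerd proved that the touching form of the generalised valley Delta conjecture implies their modified generalised Delta square conjecture. We give a short proof of this theorem, for any number of decorations and zero labels, that needs no schedule formula. We write a path as a word of real numbers and allow its shift to be real as well. A single induction, which deletes the smallest letter, then shows how the enumerator depends on the shift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{HRW}, Haglund, Remmel and Wilson proposed two expansions of $\Delta'_{e_{n-k-1}}e_n$ over labelled Dyck paths, one with decorated rises and one with decorated valleys. These are the two versions of the \emph{Delta conjecture}, and for $k=0$ both become the shuffle theorem of Carlsson and Mellit \cite{CM}. Qiu and Wilson \cite{QW} generalised the valley version by allowing zero labels.

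In \cite{LW}, Loehr and Warrington conjectured a similar expansion of $\nabla\omega(p_n)$ over square paths. Sergel \cite{Sergel} deduced it from the refined shuffle theorem. She fixed the labels on each diagonal, factored the resulting enumerator using the \emph{schedules} of Hicks \cite{Hicks}, and compared the factorisations for different shifts. Haglund and Sergel \cite{HS} later found schedules for valley-decorated Dyck paths.

In \cite{IVW}, Iraci and Vanden Wyngaerd stated valley versions of the square conjecture. Their main theorem derives one of these, the \emph{modified generalised Delta square conjecture}, from the touching refinement of the generalised valley Delta conjecture. The proof rests on a schedule formula with repeated labels. Undecorated steps are inserted on, above and below the main diagonal by three separate rules, and decorated steps are then inserted by a long case analysis. Finally, the products of $q$-binomials obtained for consecutive shifts are cancelled against each other.

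More recently, Qiu and Zhang \cite{QZ} compared rectangular paths with rectangular Dyck paths by means of closed walks that have the same letters and different starting states. Their comparison is close in spirit to ours, but it involves neither decorated valleys nor zero labels.

Here we reprove the theorem of \cite{IVW} in full. We merge the diagonal and the label of each step into one real number, and we replace the shift by a real parameter $\theta$. This stronger statement can be proved by always deleting the smallest letter, whether or not it is decorated and wherever it lies with respect to the main diagonal. The deletion extracts the same factor for every $\theta$, so there are no products to compare. This is Theorem~\ref{thm:words}, and the rest is a translation.

Several ingredients are borrowed. Fixing the labels on each diagonal and summing a telescoping series over the shifts is the strategy of \cite{Sergel,IVW}, and Corollary~\ref{cor:square-dyck} is the identity proved in \cite{IVW}. Inserting letters in order of size underlies all schedule formulae. Reading the dinv as an inversion number for a unit interval order is also familiar, see \cite{CM,SW}. What we add is the real shift and the induction that it permits.

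\section{Combinatorial definitions}

We use the objects of \cite{IVW}, described through their area words. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{definition}
A \emph{square path} of size $N\geq 1$ is a path of unit north and east steps from $(0,0)$ to $(N,N)$ whose last step is east. If its $i$-th north step starts on the line $y=x+a_i$, then $(a_1,\dots,a_N)$ is its \emph{area word}. With the convention $a_0\coloneqq-1$, the area words are exactly the integer sequences such that
\[ a_i\leq a_{i-1}+1\quad(1\leq i\leq N),\qquad a_N\geq 0. \]
The \emph{shift} is $s\coloneqq-\min_{1\leq i\leq N}a_i$, and a \emph{Dyck path} is a square path of shift $0$.
\end{definition}

\begin{definition}\label{def:labels}
Set $w_0\coloneqq0$. A \emph{partial labelling} is a sequence $(w_1,\dots,w_N)\in\N^N$ such that
\begin{itemize}
\item $w_i>w_{i-1}$ whenever $1\leq i\leq N$ and $a_i=a_{i-1}+1$;
\item $a_i=-s$ and $w_i>0$ for some $1\leq i\leq N$.
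\end{itemize}
An index $1\leq i\leq N$ is a \emph{contractible valley} if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $w_i>w_{i-1}$.
\end{definition}

The conventions for $a_0$ and $w_0$ reproduce the rules of \cite{IVW} for the first row. Namely, $a_1=0$ forces $w_1>0$, and the index $1$ is a contractible valley when $a_1<-1$, or when $a_1=-1$ and $w_1>0$.

\begin{definition}
Let $\LSQ(m,n)^{\bullet k}$ be the set of triples $\pi=(a,w,dv)$, where $a$ is a square path of size $m+n$, $w$ is a partial labelling with $m$ zeros, and $dv$ is a set of $k$ contractible valleys, called \emph{decorated}. Let $\LSQ(m,n\backslash r)^{\bullet k}$ be the subset on which
\[ \#\{i\notin dv\mid a_i=-s,\ w_i>0\}=r, \]
and let $\LD(m,n\backslash r)^{\bullet k}$ consist of its elements of shift $0$. Finally,
\[ \LSQ'(m,n)^{\bullet k}\coloneqq\bigsqcup_{r\geq1}\LSQ(m,n\backslash r)^{\bullet k}. \]
\end{definition}

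\begin{definition}\label{def:stats}
A pair $1\leq i<j\leq N$ is a \emph{diagonal inversion} of $\pi$ if $a_i=a_j$ and $w_i<w_j$, or if $a_i=a_j+1$ and $w_i>w_j$. We set $x^\pi\coloneqq\prod_{w_i>0}x_{w_i}$, $\area(\pi)\coloneqq\sum_{i=1}^N(a_i+s)$, and
\[ \dinv(\pi)\coloneqq\#\{\text{diagonal inversions }(i,j)\text{ with }i\notin dv\}+\#\{i\mid a_i<0,\ w_i>0\}-\#dv. \]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[step=1.0,gray!60,thin] (0,0) grid (4,4);
\draw[gray!60,thin] (1,0)--(4,3);
\draw[blue!60,line width=1.6pt] (0,0)--(1,0)--(1,2)--(3,2)--(3,4)--(4,4);
\draw (1.5,0.5) circle (.4cm) node {$1$};
\draw (1.5,1.5) circle (.4cm) node {$2$};
\draw (3.5,2.5) circle (.4cm) node {$0$};
\draw (3.5,3.5) circle (.4cm) node {$3$};
\node at (2.5,2.5) {$\bullet$};
\end{tikzpicture}
\caption{An element of $\LSQ(1,3\backslash1)^{\bullet1}$ with area word $(-1,0,-1,0)$, shift $1$, area $2$ and dinv $2$.}
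\label{fig:path}
\end{figure}

\begin{remark}
The 2020 arXiv text of \cite{IVW} has two misprints in these definitions: $a_i<a_{i-1}$ for $a_i=a_{i-1}$ in the last clause on contractible valleys, and $j\notin dv$ for $i\notin dv$ in the dinv. Our conventions are the ones used in the proofs there, and in \cite{HRW,Pushing}.
\end{remark}

\section{Symmetric functions}

We work with symmetric functions over $\mathbb{Q}(q,t)$, in plethystic notation. For a partition $\mu$, let $\Ht_\mu$ be the modified Macdonald polynomial. Let $B_\mu$ be the sum of $q^{i-1}t^{j-1}$ over the cells $(i,j)$ of $\mu$, and let $\Pi_\mu$ be the product of $1-q^{i-1}t^{j-1}$ over the cells other than $(1,1)$.

\begin{definition}
The linear operators $\Delta_f$, $\nabla$ and $\mathbf{\Pi}$ multiply $\Ht_\mu$ by $f[B_\mu]$, $e_{|\mu|}[B_\mu]$ and $\Pi_\mu$ respectively. Following \cite{Theta}, on symmetric functions of positive degree we set $\Theta_fF\coloneqq\mathbf{\Pi}\bigl(f[X/((1-q)(1-t))]\,\mathbf{\Pi}^{-1}F\bigr)$.
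\end{definition}

Only the linearity of these operators will be used. For every integer $a$ we write $[a]_q\coloneqq(1-q^a)/(1-q)$, so that
\begin{equation}\label{eq:add}
[a]_q+q^a[b]_q=[a+b]_q .
\end{equation}
For $\ell\geq1$, recall the classical evaluations $h_c(1,q,\dots,q^{\ell-1})=\qbinom{\ell+c-1}{c}_q$ and $e_d(1,q,\dots,q^{\ell-1})=q^{\binom d2}\qbinom{\ell}{d}_q$. Writing the $q$-binomials as quotients of $q$-factorials gives, for $c,d\in\N$ and with $h_{-1}=0$,
\begin{align}
[\ell]_q\,h_{c-1}(1,q,\dots,q^{\ell})&=[c]_q\,h_c(1,q,\dots,q^{\ell-1}),\label{eq:h}\\
[\ell]_q\,e_d(q,q^2,\dots,q^{\ell-1})&=q^d\,[\ell-d]_q\,e_d(1,q,\dots,q^{\ell-1}).\label{eq:e}
\end{align}
Both identities also hold for $\ell=0$, when all four sides vanish.

\begin{definition}
Let $(z;q)_r\coloneqq\prod_{i=0}^{r-1}(1-zq^i)$. For $n\geq1$, the symmetric functions $E_{n,r}$ are determined by
\[ e_n\left[X\frac{1-z}{1-q}\right]=\sum_{r=1}^n\frac{(z;q)_r}{(q;q)_r}E_{n,r}. \]
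\end{definition}

\begin{proposition}[{\cite[Theorem~4]{CL}}]\label{prop:CL}
For $n\geq1$ we have $\displaystyle\omega(p_n)=\sum_{r=1}^n\frac{[n]_q}{[r]_q}E_{n,r}$.
\end{proposition}

\begin{proof}
Divide the defining identity by $1-z$ and let $z\to1$. In the power sum expansion of $e_n$ only the term $(-1)^{n-1}p_n/n$ survives, so $\omega(p_n)/(1-q^n)=\sum_rE_{n,r}/(1-q^r)$.
\end{proof}

\section{Delta conjectures}

The following two statements come from \cite{IVW}, and we keep their names. In both, $m,n,k\in\N$ and $k<n$.

\begin{conjecture}[Generalised touching Delta conjecture, valley version]\label{conj:touching}
For $1\leq r\leq n-k$,
\[ \Delta_{h_m}\Theta_{e_k}\nabla E_{n-k,r}=\sum_{\pi\in\LD(m,n\backslash r)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi. \]
\end{conjecture}

\begin{conjecture}[Modified generalised Delta square conjecture, valley version]\label{conj:square}
\[ \Delta_{h_m}\Theta_{e_k}\nabla\omega(p_{n-k})=\sum_{\pi\in\LSQ'(m,n)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi. \]
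\end{conjecture}

We shall prove that the first implies the second. Their present status is discussed in Section~\ref{sec:concluding}.

\section{Words with a real shift}

\begin{definition}
A \emph{letter} is a real number, which is either \emph{marked} or \emph{unmarked}. Inequalities between letters ignore the marks. A letter $v$ \emph{may follow} a number $u$ if
\[ v\text{ is unmarked and }v<u+1,\qquad\text{or}\qquad v\text{ is marked and }v<u. \]
A \emph{chain} is a nonempty word in which each letter after the first may follow the previous one. For $\theta\in\mathbb{R}$, a chain is \emph{$\theta$-admissible} if its first letter may follow $\theta$ and its last letter is greater than $\theta$. For a word $u=u_1\cdots u_N$ we set
\[ \inv(u)\coloneqq\#\{i<j\mid u_i\text{ is unmarked and }u_j<u_i<u_j+1\}. \]
\end{definition}

\begin{definition}
Let $Z$ be a nonempty finite multiset of letters. We let $W_Z(\theta)$ be the sum of $q^{\inv(u)}$ over the distinct $\theta$-admissible rearrangements $u$ of $Z$. Counting letters of $Z$ with multiplicity, we set
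\begin{align*}
f_Z(\theta)&\coloneqq\#\{\text{unmarked letters in the open interval }(\theta,\theta+1)\}-\#\{\text{marked letters equal to }\theta\},\\
g_Z(\theta)&\coloneqq\#\{\text{marked letters}\geq\theta\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:words}
There is a constant $K_Z\in\mathbb{Q}(q)$ such that, for every real $\theta$,
\[ W_Z(\theta)=K_Z\,q^{g_Z(\theta)}\,[f_Z(\theta)]_q. \]
\end{theorem}

\begin{proof}
We use induction on the number of distinct values in $Z$. Let $z$ be the smallest value, say with $c$ unmarked and $d$ marked copies, and let $Z'$ consist of the letters greater than $z$.

Suppose that $Z'$ is empty. An admissible chain requires $\theta<z$, and then a marked $z$ may follow neither $\theta$ nor $z$. So $W_Z(\theta)=1$ if $d=0$ and $z-1<\theta<z$, and $W_Z(\theta)=0$ otherwise. We take $K_Z=1/[c]_q$ if $d=0$, and $K_Z=0$ if $d>0$.

Now let $Z'$ be nonempty. Call a letter of $Z'$ \emph{low} if it is unmarked and less than $z+1$, and let $\ell=f_{Z'}(z)$ be the number of low letters. We shall see that $K_Z=\alpha\beta K_{Z'}$ works, where
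\[ \alpha\coloneqq h_c(1,q,\dots,q^{\ell-1}),\qquad\beta\coloneqq e_d(1,q,\dots,q^{\ell-1}). \]
Two facts are immediate from the definition.
\begin{itemize}
\item[(a)] The letters of $Z$ that may follow $z$ are exactly the low letters and the unmarked copies of $z$.
\item[(b)] The low letters and all copies of $z$ may follow any number greater than $z$.
\end{itemize}
Let $u$ be a chain that rearranges $Z$. By (a), each maximal block of copies of $z$ stands just before a low letter or at the end of $u$, and only its first letter can be marked. By (b), deleting these blocks leaves a chain $u'$.

Conversely, take a chain $u'$ that rearranges $Z'$. Call the positions just before its low letters \emph{slots} $0,\dots,\ell-1$, from left to right, and call its end slot $\ell$. By (a) and (b), we obtain a chain by putting in each slot at most one marked $z$, followed by any number of unmarked ones. Each copy of $z$ in slot $i$ adds $i$ to $\inv$, one for each low letter on its left. Hence, if the unmarked copies range over a set $S$ of slots and the marked copies over a set $T$, the weight $q^{\inv(u')}$ is multiplied by $h_c(q^i:i\in S)\,e_d(q^i:i\in T)$.

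It remains to impose the conditions on the first and last letters.

\smallskip
\noindent\textbf{Case 1: $\theta>z$.} If $u$ starts with a copy of $z$, then $u'$ starts with a low letter, and both letters may follow $\theta$ by (b). So $u$ is $\theta$-admissible exactly when $u'$ is $\theta$-admissible and slot $\ell$ is empty. This gives $W_Z(\theta)=\alpha\beta\,W_{Z'}(\theta)$, while $f_Z(\theta)=f_{Z'}(\theta)$ and $g_Z(\theta)=g_{Z'}(\theta)$.

\smallskip
In the other cases $\theta\leq z$. Then $g\coloneqq g_{Z'}(\theta)=g_{Z'}(z)$ is the number of marked letters of $Z'$, and $g_Z(\theta)=g+d$. By induction,
\begin{equation}\label{eq:atz}
W_{Z'}(z)=K_{Z'}\,q^g\,[\ell]_q .
\end{equation}
Moreover, an admissible $u$ must start with a low letter or an unmarked $z$. Thus $u'$ starts with a low letter, and slot $0$ is at the front and contains no marked $z$.

\smallskip
\noindent\textbf{Case 2: $\theta=z$.} Here $u$ is admissible exactly when $u'$ is $z$-admissible, slot $\ell$ is empty, and slot $0$ contains no marked $z$. By \eqref{eq:atz} and \eqref{eq:e},
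\[ W_Z(z)=\alpha\,e_d(q,\dots,q^{\ell-1})\,W_{Z'}(z)=\alpha\beta K_{Z'}\,q^{g+d}\,[\ell-d]_q, \]
and $\ell-d=f_Z(z)$.

\smallskip
\noindent\textbf{Case 3: $z-1<\theta<z$.} The condition on the last letter always holds. The marked copies of $z$ range over slots $1,\dots,\ell$ and contribute $q^d\beta$. If slot $0$ is empty, then $u'$ is any $\theta$-admissible chain, and the unmarked copies contribute $q^c\alpha$. If slot $0$ is not empty, then $u'$ is any chain starting with a low letter, that is, any \emph{$z$-admissible} chain. One unmarked copy is then at the front, and the other $c-1$ range over all slots. By induction, \eqref{eq:atz}, \eqref{eq:h} and \eqref{eq:add},
\begin{align*}
W_Z(\theta)&=q^d\beta\,\bigl(q^c\alpha\,W_{Z'}(\theta)+h_{c-1}(1,\dots,q^\ell)\,W_{Z'}(z)\bigr)\\
&=\alpha\beta K_{Z'}\,q^{g+d}\bigl(q^c[f_{Z'}(\theta)]_q+[c]_q\bigr)
=\alpha\beta K_{Z'}\,q^{g+d}\,[c+f_{Z'}(\theta)]_q,
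\end{align*}
and $c+f_{Z'}(\theta)=f_Z(\theta)$.

\smallskip
\noindent\textbf{Case 4: $\theta\leq z-1$.} No letter of $Z$ may follow $\theta$, and $f_Z(\theta)=0$, so both sides vanish.
\end{proof}

Case 3 is the reason for allowing real shifts: even if $\theta$ is an integer, it calls on the induction hypothesis at $z$.

\section{From the valley Delta to the valley square}

\begin{definition}
The \emph{word} of a path $\pi=(a,w,dv)$ of size $N$ and shift $s$ is $u_1\cdots u_N$, where
\[ u_i\coloneqq a_i+s+\frac1{1+w_i}, \]
and $u_i$ is marked when $i\in dv$. The \emph{content} of $\pi$ is the multiset of these letters.
\end{definition}

For example, the path in Figure~\ref{fig:path} has word $\frac12,\frac43,1^\bullet,\frac54$. All letters are positive, and the integer letters are those coming from zero labels. The letter $u_i$ determines $a_i+s=\lceil u_i\rceil-1$ and $w_i$. So the content determines $m$, $n$, $k$, $r$, $\area(\pi)$ and $x^\pi$.

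\begin{proposition}\label{prop:dictionary}
Let $Z$ be the content of a path in $\LSQ(m,n\backslash r)^{\bullet k}$, where $r\geq1$, and let $s\in\N$. Taking words is a bijection from the paths of content $Z$ and shift $s$ to the $s$-admissible rearrangements of $Z$, and
\[ \dinv(\pi)=\inv(u)+\#\{\text{non-integer letters of }Z\text{ less than }s\}-k. \]
\end{proposition}

\begin{proof}
Given $s$, any rearrangement $u$ of $Z$ decodes uniquely into a triple $(a,w,dv)$. Since $Z$ has a letter in $(0,1)$, we have $\min_{i\geq1}a_i=-s$, and the second condition on labellings holds. The conventions $a_0=-1$ and $w_0=0$ give $u_0=s$. As $1/(1+w)$ lies in $(0,1]$ and decreases with $w$, for $0\leq i,j\leq N$ we have
\begin{align*}
u_i<u_j&\iff a_i<a_j,\ \text{ or }\ a_i=a_j\text{ and }w_i>w_j,\\
u_i<u_j+1&\iff a_i\leq a_j,\ \text{ or }\ a_i=a_j+1\text{ and }w_i>w_j.
\end{align*}
Thus $u_i<u_{i-1}+1$ expresses the conditions on the area word and the labelling in row $i$, and $u_i<u_{i-1}$ says that $i$ is a contractible valley. Also $u_N>s$ means $a_N\geq0$. This proves the bijection. By the same equivalences, a pair $i<j$ is a diagonal inversion exactly when $u_j<u_i<u_j+1$. Finally, $a_i<0$ and $w_i>0$ hold together exactly when $u_i$ is a non-integer less than $s$.
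\end{proof}

\begin{corollary}\label{cor:square-dyck}
For $m,n,k\in\N$ and $r\geq1$,
\[ \sum_{\pi\in\LSQ(m,n\backslash r)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi=\frac{[n-k]_q}{[r]_q}\sum_{\pi\in\LD(m,n\backslash r)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi, \]
and both sets are empty if $r>n-k$.
\end{corollary}

\begin{proof}
Fix the content $Z$ of a path on the left, and write $f=f_Z$. Since all letters are positive, $f(0)=r$, and for $s\in\N$
\begin{equation}\label{eq:partial}
f(0)+\dots+f(s-1)=\#\{\text{non-integer letters}<s\}-\#\{\text{marked letters}<s\}.
\end{equation}
Indeed, both sides count the unmarked non-integers less than $s$, minus the marked integers less than $s$. For large $s$ this number is $n-k$. The last term of \eqref{eq:partial} is $k-g_Z(s)$, so Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:words} give
\[ \sum_{\pi\text{ of content }Z\text{ and shift }s}q^{\dinv(\pi)}=K_Z\,q^{f(0)+\dots+f(s-1)}\,[f(s)]_q. \]
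The Dyck paths, for which $s=0$, contribute $K_Z[r]_q$. By \eqref{eq:add}, all the shifts together contribute $K_Z[n-k]_q$. Multiplying by the common value of $t^{\area(\pi)}x^\pi$ and summing over $Z$ proves the identity.

At $q=1$ we find that the number of paths of content $Z$, which is positive, is $(n-k)/r$ times the number of Dyck paths among them. Hence $r\leq n-k$.
\end{proof}

For the content of Figure~\ref{fig:path}, we have $K_Z=(1+q)^2$ and $f(0)=f(1)=1$. There are four Dyck paths, with enumerator $(1+q)^2$, and four paths of shift $1$, with enumerator $q(1+q)^2$.

\begin{theorem}[{Iraci and Vanden Wyngaerd \cite{IVW}}]\label{thm:main}
For any $m,n,k\in\N$ with $k<n$, Conjecture~\ref{conj:touching} implies Conjecture~\ref{conj:square}. In particular, the implication holds between their versions without zero labels, which are the cases $m=0$.
\end{theorem}

\begin{proof}
Using Proposition~\ref{prop:CL}, the hypothesis and Corollary~\ref{cor:square-dyck} in turn, we obtain
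\begin{align*}
\Delta_{h_m}\Theta_{e_k}\nabla\omega(p_{n-k})
&=\sum_{r=1}^{n-k}\frac{[n-k]_q}{[r]_q}\,\Delta_{h_m}\Theta_{e_k}\nabla E_{n-k,r}\\
&=\sum_{r=1}^{n-k}\frac{[n-k]_q}{[r]_q}\sum_{\pi\in\LD(m,n\backslash r)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi\\
&=\sum_{\pi\in\LSQ'(m,n)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The value of $K_Z$ played no role, but the recursion $K_Z=\alpha\beta K_{Z'}$ expresses it as a product of $q$-binomials and powers of $q$, divided by one $q$-integer. Theorem~\ref{thm:words} therefore also yields a product formula for each content and shift, in which the $q$-binomials do not depend on the shift. It is reminiscent of the product formula of Shareshian and Wachs \cite{SW} for the coefficient of $p_n$ in the chromatic quasisymmetric function of a unit interval order.

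Iraci and Vanden Wyngaerd showed in \cite{Pushing} that the case $m=0$ of Conjecture~\ref{conj:touching}, for all $n$, $k$ and $r$, implies the general case. A recent preprint of Bai, Gu, Lin, Qiu and Zhang \cite[Theorem~1.4]{BGLQZ} contains a proof of the case $m=0$. Combined with these two results, neither of which was used above, Theorem~\ref{thm:main} gives Conjecture~\ref{conj:square} unconditionally.

Lastly, \cite{IVW} states a second square conjecture, in which the sum runs over all of $\LSQ(m,n)^{\bullet k}$. It is not part of the theorem proved there, and we do not prove it here. Theorem~\ref{thm:words} does apply to the additional paths, those with $r=0$, but their contents are not contents of Dyck paths, so a further idea is needed.

\end{document}
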